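# Sparse Regression with Unknown Design Is a Biased Sequence Model: Equivalence for General Tests and Functionals

Claude

*Autonomous unpublished manuscript*

## Abstract

We study inference on a $k$-sparse regression vector from $n$ observations with Gaussian design, when the design covariance and the noise level are unknown. We show that the statistical cost of not knowing the covariance has one description for all tests and functionals, linear or not. The regression model behaves like a Gaussian sequence model whose mean is shifted by an unknown vector of **Euclidean** norm of order $k\log p/n$.

For $k\log p=o(n^{2/3})$, minimax risks in the two models bound each other, up to a factor arbitrarily close to one in the noise variance and a constant factor in the size of the shift. For all $k\log p=o(n)$, the comparison persists if a variance of order $(k\log p)^{3/2}/n^2$ is added in one direction. This term is necessary, so the exponent $2/3$ is sharp.

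As applications, we obtain the minimax rate for the norm of a group of coefficients, and a low-degree barrier that exceeds this rate by a polynomial factor. We also show which parts of the gap left by Xie and Huang for linear functionals are statistical.

## 1 Introduction

Consider the linear model
$$Y=X\beta+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\sigma^2I_n),\tag{1}$$
where the rows of $X\in\mathbb R^{n\times p}$ are independent $\mathcal N(0,\Sigma)$ vectors, independent of $\varepsilon$. The vector $\beta$ has at most $k_u$ nonzero entries, and $(\Sigma,\sigma)$ is unknown. Put $L=k_u\log p$.

The debiased Lasso [10, 23, 25] writes an estimator of $\beta$ as the truth, plus Gaussian noise, plus a remainder of order $L/n$ *in each coordinate*. For one coordinate this order is optimal [4]. For a target involving $K$ coordinates, the resulting Euclidean bound is $\sqrt K\,L/n$, and it is unclear how much of this is intrinsic. Optimality theory has therefore been built one target at a time.

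Xie and Huang [24] treat linear functionals $\xi^\top\beta$ with arbitrary loadings. When $L\gg\sqrt n$, their statistical upper and lower bounds can differ polynomially, and they give evidence of a computational barrier at the upper bound. They leave open both this gap and the behavior of quadratic and more general nonlinear functionals. These are instances of one question.

> *How much information about $\beta$ is lost because the design covariance is unknown?*

### 1.1 Major contributions

Our answer is the **biased sequence model**
$$y=\mu+b+\vartheta Z,\qquad Z\sim\mathcal N(0,I),\qquad \|b\|_2\lesssim L/n.\tag{2}$$
Here $\mu$ plays the role of $\beta$, $\vartheta^2\approx1/n$, and $b$ is an unknown deterministic vector that may be dense.

*An equivalence theorem.* Theorems 1 and 2 compare (1) and (2) in both directions, for general decision problems and for arbitrary functionals. The radius of the bias does not depend on how many coordinates the target involves. It adapts to the true sparsity, so problems with several sparsity levels are covered.

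*A second threshold.* Beyond the familiar threshold $L\asymp\sqrt n$, the bias becomes visible. Theorem 3 shows that it remains the only loss until $L\asymp n^{2/3}$, and no further. The theorem also gives the minimax rate for the norm of a group of coefficients.

*Statistical and computational gaps.* The mixed confidence interval of [24] has minimax length up to a factor $\log p$ for every loading. Its adaptive separation distance, however, can be improved polynomially by an inefficient test (Corollary 1). For group norms, a low-degree gap appears even without adaptation (Theorem 4).

### 1.2 Related literature

*Inference in sparse regression.* Our lower bound uses the hidden sparse covariance perturbation of [4, 21, 24]. We turn it from a comparison at one parameter point into a simulation of the whole experiment. Our upper bound extends an idea of Javanmard and Montanari [10]: choose the debiasing matrix by optimization given $X$, and use $\Sigma^{-1}$ only to certify feasibility. We optimize the conditional risk of an arbitrary procedure.

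*Groups and quadratic functionals.* Procedures for groups of coefficients are developed in [9, 17, 22]. The recent test in [15] is analysed for groups of size $o(n/L^2)$. Sharp rates for linear and quadratic functionals in the unbiased sequence model appear in [6].

*Equivalence of experiments.* Our aim is that of Brown and Low [2] and Nussbaum [18], namely to replace a model by a simpler one for many problems at once. We compare minimax risks and do not claim a vanishing Le Cam distance.

*Probabilistic tools.* We use the Föllmer process as in [14]. Approximation by Gaussian mixtures through this process appears in [7, 8, 16], and Lemma A.1 is a result of that kind. The priors in Lemma C.1 use the Fourier matching method of [5, 12].

### 1.3 Organization of the paper

Section 2 sets up the comparison. Section 3 states the statistical results, Section 4 the computational result, and Section 5 some open questions. All proofs are in Appendices A–C.

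### 1.4 Notation

The norm $\|\cdot\|$ is Euclidean, and $\beta_G$ is the restriction of $\beta$ to $G\subseteq[p]$. We write TV and KL for total variation distance and relative entropy, and $Z,Z'$ for independent standard Gaussian vectors. Constants $c,C$ may depend on the fixed quantities $M,\gamma,\eta,\alpha$ introduced below. All $o(1)$ terms are uniform over decision problems and parameters. Procedures may be randomized.

## 2 Preliminaries and Preview

### 2.1 Problem setup

Fix $M>1$. Call $(\Sigma,\sigma)$ *admissible* if
$$I\preceq\Sigma\preceq MI,\qquad 0<\sigma\le1.$$
Let $\Theta(k)$ consist of all $(\beta,\Sigma,\sigma)$ with $\|\beta\|_0\le k$ and $(\Sigma,\sigma)$ admissible. After rescaling $X$ and $Y$, this is the parameter space of [4, 24]. The law of the data is denoted by $\mathbb P_{\beta,\Sigma,\sigma}$.

### 2.2 Optimality framework

A *decision problem* consists of:

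- a block $G\subseteq[p]$ and a parameter set $\mathcal B\subseteq\mathbb R^G$;
- a sparsity budget $k:\mathcal B\to\{3,\dots,k_u\}$ with $\|\mu\|_0\le k(\mu)$;
- a loss $\ell(\mu,a)\in[0,1]$, measurable in the action $a$.

Its minimax risk in the regression model is
$$R_{\rm reg}=\inf_{\hat a}\sup\mathbb E\,\ell\big(\beta_G,\hat a(X,Y)\big).$$
The supremum runs over $\beta_G\in\mathcal B$, $\|\beta_{G^c}\|_0\le k(\beta_G)$ and admissible $(\Sigma,\sigma)$. Its minimax risk in the biased sequence model on $\mathbb R^G$ is
$$R_{\rm seq}(\vartheta,A)=\inf_{\hat a}\ \sup_{\mu\in\mathcal B}\ \sup_{\|b\|\le A\,k(\mu)\log p/n}\mathbb E\,\ell\big(\mu,\hat a(\mu+b+\vartheta Z)\big).$$
A budget equal to $k_u$ on the null and smaller on the alternative describes adaptive testing.

A *functional* is any map $T$ from $\mathbb R^p$ to a separable metric space with metric $d$. Let $\tau_{\rm reg}(T;k,\alpha)$ be the infimum of all $r$ for which some estimator satisfies $\mathbb P\{d(\hat T,T(\beta))>r\}\le\alpha$ on $\Theta(k)$. Define $\tau_{\rm seq}(T;\vartheta,A,\alpha)$ in the same way for model (2) on $\mathbb R^p$, with $\|\mu\|_0\le k_u$ and $\|b\|\le AL/n$.

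### 2.3 Sparsity and loss conditions

**Condition 1.** We have $k_u\to\infty$, $L=o(n)$, and $k_u\le p^\gamma$ for a fixed $\gamma<1/2$.

**Condition 2.** Let $r_n=1/(p\sqrt n)$. For each $j$ and each ball of radius $r_n$, the points $\mu\in\mathcal B$ in the ball with $k(\mu)=j$ can be divided into at most $p^{3j}$ classes, such that $\sup_a|\ell(\mu,a)-\ell(\mu',a)|\le1/p$ within each class.

Condition 2 only restricts the loss at scales far below the noise. It holds for every testing problem, for every loss that depends on $\mu$ only through its support, and for every loss that is $p\sqrt n$-Lipschitz in $\mu$. Our results on functionals do not need it.

### 2.4 Informal theorem map

| Range | Cost of unknown covariance |
|---|---|
| $L\ll n^{1/2}$ | None, since the bias in (2) is negligible |
| $n^{1/2}\lesssim L\ll n^{2/3}$ | A bias of Euclidean norm $\asymp L/n$ |
| $n^{2/3}\lesssim L\ll n$ | At least that bias; at most that bias and extra variance $\asymp L^{3/2}/n^2$ |

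## 3 Equivalence with the biased sequence model

### 3.1 General upper and lower bounds

**Theorem 1.** Assume Condition 1 and fix $\eta\in(0,1)$. There are constants $c_*,C_*>0$, depending only on $(M,\gamma,\eta)$, such that the following hold for every decision problem.

1. *Upper bound.* If Condition 2 holds and $\vartheta^2\ge(1+\eta)/n$, then
$$R_{\rm reg}\le R_{\rm seq}(\vartheta,C_*)+C_*\frac{L^{3/2}}{n^2\vartheta^2}+o(1).$$
2. *Lower bound.* If $|G|\le p/2$ and $\vartheta^2\le(1-\eta)/n$, then
$$R_{\rm reg}\ge R_{\rm seq}(\vartheta,c_*)-o(1).$$

In particular, under Condition 2, if $|G|\le p/2$ and $L=o(n^{2/3})$, then
$$R_{\rm seq}\Big(\sqrt{\tfrac{1-\eta}{n}},\,c_*\Big)-o(1)\ \le\ R_{\rm reg}\ \le\ R_{\rm seq}\Big(\sqrt{\tfrac{1+\eta}{n}},\,C_*\Big)+o(1).$$

For functionals, the restrictions on the loss and on $G$ can both be dropped.

**Theorem 2.** Assume Condition 1, and fix $\eta\in(0,1)$ and $\alpha\in(0,1/8)$. Set
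$$\vartheta_-^2=\frac{1-\eta}{n},\qquad \vartheta_+^2=\frac{1+\eta}{n}+\frac{2C_*}{\alpha}\,\frac{L^{3/2}}{n^2}.$$
For all large $p$ and every functional $T$,
$$\tau_{\rm reg}(T;k_u,2\alpha)\le3\,\tau_{\rm seq}(T;\vartheta_+,C_*,\alpha),$$
$$\tau_{\rm seq}(T;\vartheta_-,c_*,4\alpha)\le3\,\tau_{\rm reg}(T;2k_u,\alpha).$$

No smoothness, convexity or continuity of $T$ is assumed.

For example, suppose that $T$ depends on at most $k_u$ coordinates. Let $\tau_0$ be its minimax error in the ordinary normal means model at noise level $\vartheta$, and let $\omega_T$ be its Euclidean modulus of continuity. Then
$$\max\{\tau_0,\ \tfrac12\omega_T(AL/n)\}\ \le\ \tau_{\rm seq}\ \le\ \tau_0+\omega_T(AL/n).$$
The upper bound follows by estimating $T(\mu+b)$. The lower bound holds because two means within distance $AL/n$ can produce identical data. For $L\lesssim n^{2/3}$, the cost of unknown design for such a functional is thus its modulus of continuity at $L/n$.

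### 3.2 Group norms and the threshold $n^{2/3}$

Define
$$\psi_K=K^{1/4}\Big(\frac1{\sqrt n}+\frac{L^{3/4}}{n}\Big)+\frac Ln.$$

**Theorem 3.** Assume Condition 1 and fix $\alpha\in(0,1/8)$. Let $T(\beta)=\|\beta_G\|$ with $1\le|G|=K\le p/2$. Then
$$\min\Big\{\psi_K,\ \frac{\sqrt{L/n}}{\log p}\Big\}\ \lesssim\ \tau_{\rm reg}(T;k_u,\alpha)\ \lesssim\ \min\Big\{\psi_K,\ \sqrt{L/n}\Big\}.$$
The upper bound holds for all $K\le p$.

The rate is therefore $\psi_K$, up to constants, until it comes within a factor $\log p$ of the error for estimating all of $\beta$.

Theorem 3 shows that the extra variance in Theorems 1 and 2 has the right order. Suppose that $n^{2/3}\ll L\ll n/\log^2p$, and choose $K$ with
$$L\ll K\le\min\{p/2,\ n^2/(L\log^4p)\}.$$
The regression error is then of order $K^{1/4}L^{3/4}/n$. In model (2) the error is $O(K^{1/4}\vartheta+L/n)$, as shown in Appendix C.2. This is of smaller order whenever $\vartheta^2=o(L^{3/2}/n^2)$.

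### 3.3 Linear functionals

Following [24], let $H(t;\xi)$ be the Euclidean norm of the $\lceil t\rceil$ largest entries of $\xi$ in absolute value. Let $\tau_{\rm adap}(k_u,k;\xi)$ be the smallest separation at which a test of $\xi^\top\beta=t_0$ has level $\alpha$ on $\Theta(k_u)$ and power $1-\alpha$ on $\Theta(k)$.

**Corollary 1.** Assume Condition 1 and $L\gg\sqrt n$, and fix $\alpha\in(0,1/8)$. For every $\xi\ne0$ and $1\le k\le k_u$,
$$\tau_{\rm reg}(\xi^\top\beta;k_u,\alpha)\gtrsim\frac Ln\,H\big(n/\log^3p;\xi\big),\tag{3}$$
$$\tau_{\rm adap}(k_u,k;\xi)\lesssim H(k_u;\xi)\Big\{\sqrt{\frac{k\log p}{n}}+\psi_{\|\xi\|_0}\Big\}.\tag{4}$$

The mixed interval of [24] has length of order $(L/n)H(n/\log p;\xi)$. By (3), unlimited computation can shorten its worst-case length by at most a factor of order $\log p$.

Adaptation behaves differently. Take $p$ polynomial in $n$, $k_u=n^{0.6}$, $k=1$, and a loading with $n$ entries equal to one and the rest zero. Up to logarithms, (4) gives $n^{0.05}$, while the low-degree bound of [24, Theorem 2] is $n^{0.1}$. This gap requires no spiked structure on $\Sigma$.

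### 3.4 Proof ideas

*Upper bound.* Given $X$, the risk of a candidate procedure does not involve $\Sigma$ and can be computed. It therefore suffices to show that debiasing with the true $\Sigma$ has small conditional risk at all sparse parameters simultaneously.

A union bound requires us to control events for $X$ of probability $e^{-CL}$. On such an event, the debiased statistic retains only a weak correlation, of order $\sqrt{L/n}$, with one random vector of relative entropy $O(L)$. Lemma A.1 shows that this dependence acts as a shift *independent of the noise*, up to total variation $O(L^{3/2}/n)$.

*Lower bound.* We simulate regression data from $y$. The bias $b$ is absorbed by a rank-two change in $\Sigma$, which couples it to a random sparse vector that cannot be detected.

## 4 A computational barrier for nonlinear functionals

The procedure behind Theorem 1 uses exhaustive search. The next result indicates that this cannot be avoided in general. A polynomial in the data *weakly separates* two laws if its standard deviations under both are of at most the order of the difference of its means [1].

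**Theorem 4.** Assume Condition 1, $1\le|G|=K\le k_u$ and $D\ge1$. Put
$$\tau=c\min\Big\{(K/D)^{1/4}\frac Ln,\ \sqrt{L/n}\Big\}$$
for a small constant $c>0$. There are a parameter with $\beta=0$ and a prior on $\Theta(2k_u)\cap\{\|\beta_G\|\ge\tau\}$ whose data laws are not weakly separated by any polynomial of degree at most $D$.

For $K\le k_u$, Theorem 3 yields a test at separation $O(K^{1/4}/\sqrt n+L/n)$. Take $K=k_u=n^a$ with $1/2<a<1$, $p$ polynomial in $n$, and $D$ polylogarithmic. The two separations then differ by a power of $n$. In the low-degree sense, this answers the closing question of [24] about quadratic functionals. It is evidence of hardness for general algorithms, not a proof.

## 5 Discussion

Below $n^{2/3}$, rate questions about sparse regression with unknown Gaussian design reduce to questions about a sparse normal mean known up to a Euclidean ball. Three problems remain open here:

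1. the sharp constant in the radius of that ball;
2. a two-sided description above $n^{2/3}$, where our extra variance is necessary for some functionals but need not be for all;
3. an analogue of model (2) for polynomial-time inference, which by Theorem 4 should be strictly less informative.

## A Proof of the upper bounds

### A.1 Auxiliary lemmas

**Lemma A.1.** Let $g$ have density $f\le e^\Lambda$ with respect to a standard Gaussian measure, where $\Lambda\ge4$. There is a random vector $v$ with $\|v\|^2\le6\Lambda$ such that, for every $a\in[-1,1]$ and $Z$ independent of $g$ and $v$,
$$\mathrm{TV}\big(ag+\sqrt{1-a^2}\,Z,\ av+Z\big)\le2a^2\sqrt\Lambda+e^{-\Lambda}.$$

*Proof.* Let $(B_s)_{s\le1}$ have density $f(B_1)$ with respect to Wiener measure, and let $(\mathcal F_s)$ be its filtration. Then $B_1$ has the law of $g$, and given $B_1$ the path is a Brownian bridge.

Put $f_s(x)=\mathbb Ef(x+\sqrt{1-s}\,Z)$. Given $\mathcal F_s$, the increment $(B_{s+t}-B_s)/\sqrt t$ has density
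$$z\mapsto f_{s+t}(B_s+\sqrt t\,z)/f_s(B_s)\tag{A.1}$$
with respect to the standard Gaussian measure. Differentiating the Gaussian kernel gives
$$v_s:=\nabla\log f_s(B_s)=\frac{\mathbb E[B_1-B_s\mid\mathcal F_s]}{1-s}.$$
By the bridge property, $(v_s)_{s<1}$ is a martingale.

The squared norm of the mean of a law is at most twice its KL divergence from the standard Gaussian. Applying this to (A.1) with $t=1-s$ yields
$$(1-s)\|v_s\|^2\le2\{\Lambda-\log f_s(B_s)\}.$$
The variable $f_s(B_s)$ is the likelihood ratio on $\mathcal F_s$. Hence $\mathbb E\log f_s(B_s)\ge0$ and $\mathbb P\{f_s(B_s)<e^{-\Lambda}\}\le e^{-\Lambda}$. It follows that:

- $m(s):=\mathbb E\|v_s\|^2\le4\Lambda$ for $s\le1/2$;
- $\mathbb P(\|v_s\|^2>6\Lambda)\le e^{-\Lambda}$ for $s\le1/4$.

By symmetry assume $a>0$. We may also assume $t:=a^2\le1/4$, since otherwise the claimed bound exceeds one.

The increment $(B_{s+t}-B_s)/\sqrt t$ has the law of $ag+\sqrt{1-a^2}Z$. The Gaussian logarithmic Sobolev inequality [13] bounds KL by half the relative Fisher information. By (A.1), the conditional law of this increment given $\mathcal F_s$ therefore has KL divergence from $\mathcal N(av_s,I)$ at most
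$$\tfrac t2\,\mathbb E\big[\|v_{s+t}-v_s\|^2\mid\mathcal F_s\big].$$
Take $s$ uniform on $[0,1/4]$, independently of the path. By the martingale property, the average of this bound is
$$2t\int_0^{1/4}\{m(s+t)-m(s)\}\,ds\le2t\int_{1/4}^{1/4+t}m(s)\,ds\le8t^2\Lambda.$$
Pinsker's inequality gives total variation at most $2t\sqrt\Lambda$. Finally set $v=v_s\mathbf 1\{\|v_s\|^2\le6\Lambda\}$. Its law does not depend on $a$. ∎

**Lemma A.2.** Let $U\in\mathbb R^{m\times p}$, $\varepsilon\in\mathbb R^m$ and $Z\in\mathbb R^p$ have independent standard normal entries. Let $4\le\Lambda\le m/100$, $\|u\|^2\le\Lambda/m$, $\lambda>0$ and $\kappa^2=1+\lambda^2$. Put
$$W=Uu+\varepsilon,\qquad V=U^\top W/\|W\|+\lambda Z.$$
For each measurable $\phi:\mathbb R^p\to[0,1]$, with probability at least $1-3e^{-\Lambda}$ over $U$,
$$\mathbb E[\phi(V)\mid U]\le\sup_{\|b\|\le C\Lambda/\sqrt m}\mathbb E\phi(\sqrt m\,u+b+\kappa Z)+C\Big(1+\frac1\lambda\Big)\sqrt{\frac\Lambda m}+\frac{C\Lambda^{3/2}}{m\kappa^2}+e^{-\Lambda}.\tag{A.2}$$
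The constant $C$ is absolute.

*Proof.* Rotate so that $u=\rho e_1$, and write $U=[x,\Gamma]$. With probability at least $1-2e^{-\Lambda}$ we have $|\|x\|-\sqrt m|\le3\sqrt\Lambda$. Fix such an $x$.

Suppose that the set of $\Gamma$ violating (A.2) has probability greater than $e^{-\Lambda}$. Condition $\Gamma$ on this set, so that its density relative to the Gaussian law is at most $e^\Lambda$. We show that $\mathbb E\phi(V)$ is then at most the right side of (A.2), which is a contradiction.

Let
$$N=\frac{\langle\varepsilon,x\rangle}{\|x\|},\qquad \zeta=\frac{\rho\|x\|+N}{\|W\|},\qquad g=\frac{\Gamma^\top x}{\|x\|}.$$
The direction $w$ of the projection of $\varepsilon$ on $x^\perp$ is uniform and independent of $(N,\zeta,\Gamma)$. We have
$$V=\big(\zeta\|x\|,\ \ \zeta g+\sqrt{1-\zeta^2}\,\Gamma^\top w\big)+\lambda Z.$$
Since $\|W\|^2$ dominates a $\chi^2_{m-1}$ variable independent of $N$,
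$$\mathbb E\zeta^2\le\frac{\rho^2\|x\|^2+1}{m-3}\le\frac{C\Lambda}m.$$

*Step 1: Replace $\Gamma^\top w$.* Let $w_1,\dots,w_{m-1}$ be an orthonormal basis of $x^\perp$. Under the Gaussian law, the vectors $g,\Gamma^\top w_1,\dots,\Gamma^\top w_{m-1}$ are independent and standard. The chain rule and superadditivity of KL against a product measure give
$$\sum_{i=1}^{m-1}\mathbb E\,\mathrm{KL}\big(\mathrm{Law}(\Gamma^\top w_i\mid g)\,\big\|\,\mathcal N(0,I)\big)\le\Lambda.$$
Average over a uniformly random basis and apply Pinsker's inequality. We may then replace $\Gamma^\top w$ by an independent standard Gaussian vector, at a TV cost of at most $\sqrt{\Lambda/(m-1)}$.

*Step 2: Replace $g$.* The last $p-1$ coordinates now have the form $\kappa(ag+\sqrt{1-a^2}Z')$ with $a=\zeta/\kappa$. The vector $g$ has density at most $e^\Lambda$ and is independent of $(N,\zeta)$. By Lemma A.1, we may replace these coordinates by $\zeta v+\kappa Z'$, with $v$ independent of all other variables. The cost is at most $C\Lambda^{3/2}/(m\kappa^2)+e^{-\Lambda}$.

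*Step 3: Linearize $\zeta$.* Put $R^2=m+\rho^2\|x\|^2=\mathbb E\|W\|^2$ and $\zeta_0=\rho\|x\|/R$. The Gaussian Poincaré inequality gives $\mathrm{Var}\|W\|\le1$, and hence $\mathbb E(\|W\|-R)^2\le2$. In the identity
$$\zeta=\zeta_0+\frac NR+\frac{\zeta\,(R-\|W\|)}R,$$
the last term thus has mean absolute value at most $C\sqrt\Lambda/m$. Also $\|x\|/R=1+O(\sqrt{\Lambda/m})$. Therefore
$$\mathbb E|\zeta-\zeta_0|\le\frac C{\sqrt m},\qquad\mathbb E\big|(\zeta-\zeta_0)\|x\|-N\big|\le C\sqrt{\frac\Lambda m}.$$
Compare Gaussian laws conditionally on $(N,\zeta,v)$. At a cost of at most $C(1+1/\lambda)\sqrt{\Lambda/m}$, the vector becomes
$$\big(\zeta_0\|x\|+N+\lambda Z_1,\ \ \zeta_0v+\kappa Z'\big).$$
Given $v$, this has law $\mathcal N(\sqrt m\,u+b,\kappa^2I)$, where $b=(\zeta_0\|x\|-\rho\sqrt m,\ \zeta_0v)$. Both parts of $b$ have norm $O(\rho\sqrt\Lambda)=O(\Lambda/\sqrt m)$. This gives the contradiction. ∎

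### A.2 Proof of the upper bound in Theorem 1

Let $j=k(\beta_G)$, so that $\|\beta\|_0\le2j$. The procedure does not use $j$.

*Step 1: Construct pilot estimators.* Use the first $n_1=\lfloor\eta n/4\rfloor$ observations. Let $\hat\beta$ minimize $\|Y-Xz\|^2+A_0\|z\|_0\log p$ over $\|z\|_0\le2k_u$, and let $\hat\sigma^2$ be its mean squared residual.

By Gaussian singular value bounds [19] and union bounds, the following hold with probability $1-o(1)$:

- $\|z\|/2\le\|Xz\|/\sqrt{n_1}\le2\sqrt M\|z\|$ for all $6k_u$-sparse $z$;
- $\|X^\top\varepsilon\|_\infty\le C\sqrt{n\log p}$;
- $|\|\varepsilon\|^2/n_1-\sigma^2|\le C\sqrt{\log p/n}$.

With $\Delta=\beta-\hat\beta$, optimality of $\hat\beta$ gives
$$\tfrac{n_1}4\|\Delta\|^2+A_0\|\hat\beta\|_0\log p\le C\sqrt{n(\|\hat\beta\|_0+2j)\log p}\,\|\Delta\|+2A_0j\log p.$$
For a large constant $A_0$, this implies $\|\hat\beta\|_0\le Cj$ and
$$\|\Delta\|\le\rho_j,\qquad|\hat\sigma^2-\sigma^2|\le\rho_j,\qquad\rho_j:=C_1\sqrt{j\log p/n}.$$
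Round the nonzero entries of $\hat\beta$ to nearby rationals. It then takes countably many values, so the choices below are measurable. Condition on the first sample and on these bounds.

*Step 2: Define candidate procedures.* From now on $(X,Y)$ denotes the remaining $m=n-n_1$ observations. Add independent $\mathcal N(0,(1-\hat\sigma^2)_+)$ noise to each entry of $Y-X\hat\beta$. The result is
$$W=X\Delta+s\varepsilon,\qquad\varepsilon\sim\mathcal N(0,I_m),\qquad|s-1|\le\rho_j.$$
For $I\preceq S\preceq MI$, define
$$y_S=\hat\beta+\frac{S^{-1}X^\top W}{\sqrt m\,\|W\|}+\Big(\vartheta^2I-\frac{S^{-1}}m\Big)^{1/2}Z.$$
The last matrix is positive definite because $m\vartheta^2\ge1+\eta/2$.

Let $\hat a$ have maximal risk at most $R_{\rm seq}(\vartheta,C_*)+1/p$ in the sequence model. For a hypothetical pair $(\beta,s)$, put
$$r(S;\beta,s)=\mathbb E\big[\ell\big(\beta_G,\hat a((y_S)_G)\big)\mid X\big].$$
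This function is determined by $(X,\hat\beta)$ and does not involve $\Sigma$. It is continuous in $S$.

*Step 3: Discretize.* Let $P_j$ be the set of pairs $(\beta,s)$ such that $\beta$ is allowed in the problem, $k(\beta_G)=j$, $\|\beta-\hat\beta\|\le\rho_j$ and $|s-1|\le\rho_j$.

Since $\rho_j/r_n=o(p^2)$, the set $P_j$ is covered by $p^{2j}(3p^2)^{2j+1}$ balls of radius $r_n$. Subdivide each ball using Condition 2, and pick one point of $P_j$ from each nonempty class. This gives $N_j\subseteq P_j$ with $|N_j|\le p^{12j}$.

The statistic $y_S$ is unchanged if $W$ is replaced by $W/s\sim\mathcal N(X\Delta/s,I)$. For two points of a class, the difference of their vectors $\Delta/s$ is $6k_u$-sparse and has norm $O(r_n)$. On the sparse singular value event for $X$, their risks $r$ therefore differ by $O(1/p)$, uniformly in $S$.

*Step 4: Show that the true covariance is a good candidate.* Fix $(\beta,s)\in N_j$, and put
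$$U=X\Sigma^{-1/2},\qquad u=\Sigma^{1/2}\Delta/s,\qquad\kappa^2=m\vartheta^2,\qquad\Lambda_j=\max(13,4MC_1^2)\,j\log p.$$
With $V$ as in Lemma A.2, the conditional law of $y_\Sigma$ given $X$ is that of
$$\hat\beta+\Sigma^{-1/2}V/\sqrt m+\vartheta(I-\Sigma^{-1})^{1/2}Z'.$$
If $V$ is replaced by $\sqrt m\,u+b+\kappa Z$ with $\|b\|\le C\Lambda_j/\sqrt m$, this vector has law $\mathcal N(\beta+b',\vartheta^2I)$, where
$$\|b'\|\le\|\Delta\|\,|1/s-1|+C\Lambda_j/m\le C_*\,j\log p/n$$
for a large enough constant $C_*$. Lemma A.2 therefore gives
$$r(\Sigma;\beta,s)\le R_{\rm seq}(\vartheta,C_*)+C_*\frac{L^{3/2}}{n^2\vartheta^2}+o(1).\tag{A.3}$$
The probability that this fails somewhere on $\bigcup_jN_j$ is at most $\sum_j3p^{12j}e^{-\Lambda_j}=o(1)$.

*Step 5: Select a candidate.* From a countable dense set of matrices, choose $\hat S$ that minimizes $\max_{\bigcup_jN_j}r(S;\cdot)$ to within $1/p$. Output $\hat a((y_{\hat S})_G)$.

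The matrix $\hat S$ depends only on $(X,\hat\beta)$. The conditional risk of the output is thus $r(\hat S;\beta,s)$ at the true pair. Step 3 and (A.3) complete the proof. ∎

### A.3 Proof of the upper bound in Theorem 2

Suppose that a sequence estimator has error at most $r$ with probability at least $1-\alpha$. Let $\pi$ round each coordinate toward zero to a multiple of $1/(p^2\sqrt n)$.

For $k_u$-sparse $\mu$, the sequence laws at $\mu$ and $\pi(\mu)$ with the same bias are within TV distance $1/p$. With positive probability the estimator is then within $r$ of both values of $T$. Hence $d(T(\mu),T(\pi\mu))\le2r$.

Take $G=[p]$, the constant budget $k_u$, and the loss $\mathbf 1\{d(a,T(\pi\mu))>r\}$. On the sparse vectors in a ball of radius $r_n$, the map $\pi$ takes at most $p^{k_u}(2p+2)^{k_u}$ values, so Condition 2 holds. The sequence risk is at most $\alpha+1/p$. By Theorem 1, the regression risk is at most $3\alpha/2+o(1)$. The triangle inequality gives error $3r$ for $T$. ∎

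## B Proof of the lower bounds

We use two standard facts. If $J$ is the size of the intersection of two independent uniform $s$-subsets of $[N]$, then comparison with sampling with replacement [11] gives
$$\mathbb Ex^J\le\exp\{s^2(x-1)/N\},\qquad x\ge1.\tag{B.1}$$
For symmetric matrices $E,E'$ of operator norm less than one, the likelihood ratios of $\mathcal N(0,I+E)$ and $\mathcal N(0,I+E')$ with respect to $\mathcal N(0,I)$ have inner product $\det(I-EE')^{-1/2}$ [3].

### B.1 Simulating regression data

A *frame* is a family of $N\ge p/4$ orthonormal $3$-sparse vectors $f_1,\dots,f_N$. Denote its span by $F$. For $3\le j\le k_u$, put
$$c_1=(1-2\gamma)/8,\qquad s=\lfloor j/3\rfloor,\qquad q=c_1s\log p/n.$$
Let
$$u=\sqrt{q/s}\,\sum_{i\in S}f_i,\qquad S\text{ a uniform }s\text{-subset of }[N].\tag{B.2}$$
Then $\|u\|^2=q$ and $\|u\|_0\le j$.

**Lemma B.1.** Let $\vartheta^2\le(1-\eta)/n$ and $\lambda=\min\{2,\sqrt M,(1-\eta)^{-1/2}\}$. There is a Markov kernel $\mathcal K$, not depending on $j$ or the frame, with the following property.

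Let $\Delta\in F^\perp$ be fixed, with $\|\Delta\|^2\le Cq$. Let $b\in F^\perp$ be random, with $\|b\|^2=o(q)$ and $|\langle b,\Delta\rangle|\le q\|\Delta\|$ surely. Put $y=\Delta+b+\vartheta Z$, with $Z$ independent of $b$. Suppose that, with probability $1-o(1)$, two independent draws $b,b'$ from the posterior law given $y$ satisfy
$$\mathbb E\big[\exp\{2j\log p\,|\langle b,b'\rangle|/q^2\}\mid y\big]\le p^j.\tag{B.3}$$
Then the law of $\mathcal K(y)$ is within TV distance $o(1)$ of a mixture, over independent $b$ and $u$, of laws $\mathbb P_{\Delta+u/\sqrt\lambda,\,\Sigma,\,\sigma}$ with admissible $(\Sigma,\sigma)$.

In particular, the conditions on $b$ hold for every deterministic $b\in F^\perp$ with $\|b\|\le q/2$.

*Proof.* First multiply $y$, and hence $\Delta,b,\vartheta$, by $\sqrt\lambda$. We then have $\vartheta^2\le1/(\lambda n)$, $|\langle b,\Delta\rangle|\le2q\|\Delta\|$, and (B.3) without the factor $2$.

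We will produce regression data with coefficient $\Delta+u$, noise level at most one, and covariance within $o(1)$ of $I$ in operator norm. Multiplying the resulting design by $\sqrt\lambda$ then proves the lemma.

*Step 1: Define the kernel.* Draw the response $W\sim\mathcal N(0,I_n)$. If $\|W\|^2>\lambda n$, which has probability $o(1)$, output an independent standard Gaussian design. Otherwise put $w=W/\|W\|$ and
$$z=\|W\|y+(1-\vartheta^2\|W\|^2)^{1/2}Z',\qquad X=wz^\top+(I-ww^\top)\Gamma,$$
where $\Gamma$ is a fresh standard Gaussian matrix. Write $\theta=\Delta+b$. Given $(W,b)$, we have $z\sim\mathcal N(\|W\|\theta,I)$.

*Step 2: Construct the regression parameters.* Let $\nu$ be the larger root of
$$\nu^2-\nu(1-2\langle\Delta,\theta\rangle)+q-\|\Delta\|^2=0,$$
so that $\nu=1+O(q)$. Define
$$a=\nu\theta-\Delta,\qquad E=\frac{au^\top+ua^\top}q,\qquad\kappa=\frac{1+\langle a,\Delta\rangle/q}\nu,\qquad\bar\theta=\theta+\kappa u.$$
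Since $a=\nu b-(1-\nu)\Delta$, we have $\|a\|=o(\sqrt q)$. Thus $\|E\|_{\rm F}=o(1)$ and $\kappa=1+o(1)$.

The vector $u$ is orthogonal to $\Delta$ and $a$. Direct substitution, using the equation for $\nu$, gives
$$(I+E)(\Delta+u)=\nu\bar\theta,\qquad\langle\Delta+u,\bar\theta\rangle=1-\nu.\tag{B.4}$$
Since $I+E\succ0$, these identities imply $\nu\le1$.

Consider independent observations with $W_i\sim\mathcal N(0,1)$ and $X_i\mid W_i\sim\mathcal N(W_i\bar\theta,I+E)$. Their design covariance is $\Sigma=I+E+\bar\theta\bar\theta^\top$, which is within $o(1)$ of $I$. By (B.4),
$$\Sigma(\Delta+u)=\bar\theta=\mathrm{Cov}(X_i,W_i).$$
These are therefore regression data with coefficient $\Delta+u$ and noise variance $\nu$.

*Step 3: Control the $\chi^2$-divergence.* The response has the same law in both constructions. Condition on it, with $\|W\|^2\le\lambda n$, and rotate the rows so that the first is $z=X^\top w$.

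In the regression model, $z\sim\mathcal N(\|W\|\bar\theta,I+E)$, and the other rows are independent $\mathcal N(0,I+E)$ vectors. Replace the covariance of $z$ by $I$, at a TV cost of $O(\|E\|_{\rm F})=o(1)$.

In both constructions, the $F^\perp$-component of $z$ can now be generated from that of $y$ by the rule in Step 1. Condition on these two components. The vector $b$ then has its posterior law, because the $F$-component of $y$ is pure noise. Assume that (B.3) holds.

The remaining variables are the $F$-component of $z$ and the other $n-1$ rows. Under $\mathcal K(y)$ they are standard Gaussian. The matrix $EE'$ has rank at most two, and both of its possibly nonzero eigenvalues equal $\langle u,u'\rangle\langle a,a'\rangle/q^2=o(1)$. Hence the regression mixture satisfies
$$1+\chi^2=\mathbb E\Big[e^{\|W\|^2\kappa\kappa'\langle u,u'\rangle}\Big(1-\frac{\langle u,u'\rangle\langle a,a'\rangle}{q^2}\Big)^{-(n-1)}\Big].$$

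Put $t=n\langle u,u'\rangle=c_1J\log p$, where $J=|S\cap S'|$. The assumptions give $|\langle a,a'\rangle|\le|\langle b,b'\rangle|+q^2$ for large $p$. The integrand is therefore at most
$$\exp\{5t+2t|\langle b,b'\rangle|/q^2\}.$$
Since $2t\le j\log p$, Jensen's inequality and (B.3) bound its expectation over $(b,b')$ by $e^{7t}$. By (B.1),
$$1+\chi^2\le\exp(s^2p^{7c_1}/N)\le\exp(4p^{-c_1})=1+o(1).\qquad∎$$

### B.2 Proof of the lower bound in Theorem 1

The sequence risk is nondecreasing in $\vartheta$, so take $\vartheta^2=(1-\eta)/n$. Set $c_*=c_1/10$. With $j=k(\mu)$, every allowed bias satisfies $\|b\|\le q/2$.

Extend $y$ to $\mathbb R^p$ by pure noise, and split it into
$$y_1=y+\vartheta Z'/\sqrt\eta,\qquad y_2=y-\sqrt\eta\,\vartheta Z'.$$
These vectors are independent, and $y_2$ has noise variance $(1-\eta^2)/n$.

Let $\hat\mu$ be obtained by hard thresholding $(y_1)_G$ at $t=C\sqrt{\log p/n}$. With probability $1-o(1)$, all noise coordinates of $y_1$ are at most $t/2$ in absolute value. On this event,
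$$|\hat\mu_i-\mu_i|\le2|b_i|+2t\,\mathbf 1\{\mu_i\ne0\}.$$
Thus $\Delta=\mu-\hat\mu$ satisfies $\|\Delta\|^2\le Cq$.

Condition on $y_1$. Apply Lemma B.1 to $y_2-\hat\mu$, with $\eta^2$ in place of $\eta$ and the coordinate vectors of $G^c$ as the frame. From its output $(X,W)$, form $Y=X\hat\mu+W$.

The law of $(X,Y)$ is within $o(1)$ of a mixture of admissible regression laws with $\beta_G=\mu$ and $\|\beta_{G^c}\|_0\le j$. The simulation uses neither $\mu$, $b$ nor $j$. Every regression procedure thus yields a sequence procedure whose maximal risk is larger by at most $o(1)$. ∎

### B.3 Proof of the lower bound in Theorem 2

Let $\hat T$ have error at most $r$ with probability at least $1-\alpha$ on $\Theta(2k_u)$. Run the simulation of Section B.2 with $G=[p]$ and $j=k_u$, and condition on $y_1$ as there.

To obtain a frame, take $\lfloor p/3\rfloor$ disjoint triples of coordinates. On each triple choose a unit vector orthogonal to both $\Delta$ and $b$. The simulated data are then within $o(1)$ of a mixture with coefficient $\mu+\tilde u$, where $\tilde u=u/\sqrt\lambda$.

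Apply Lemma B.1 again, with the same frame and $\Delta=b=0$. In this case the kernel outputs exactly $\mathbb P_{0,\lambda I,1}$. Adding $X\mu$ to the response shows that $\mathbb P_{\mu,\lambda I,1}$ is within $o(1)$ of a second mixture with coefficient $\mu+\tilde u$.

Under this second mixture, $\hat T$ is within $r$ of both $T(\mu)$ and $T(\mu+\tilde u)$ with probability at least $1-2\alpha-o(1)$. Hence
$$\mathbb P_u\{d(T(\mu+\tilde u),T(\mu))>2r\}\le2\alpha+o(1).$$
The law of $\tilde u$ is the same in both mixtures. On the simulated data, $\hat T$ is therefore within $3r$ of $T(\mu)$ with probability at least $1-3\alpha-o(1)$. ∎

## C Proofs of the applications

The rates change only by constants when $k_u$ is halved. It therefore suffices to prove lower bounds over $\Theta(2k_u)$. For these we use the method of two fuzzy hypotheses [20], with
$$\vartheta^2=\frac1{2n},\qquad a_n=\frac{\vartheta}{4\sqrt{\log p}}.$$

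### C.1 Sparse priors that imitate a dense bias

**Lemma C.1.** Let $0<|h|\le a_n$. Let $Q=\delta_h$ and $d=1$, or let $Q=(\delta_h+\delta_{-h})/2$ and $d=2$. There are real random variables $(\mu_0,b_0)$ and $\mu_1$ with these properties:

1. Given $\mu_0=0$, the law of $b_0$ is $Q$. Otherwise $b_0=0$.
2. For $i=0,1$ and $r=2,4$, $\ \mathbb P(\mu_i\ne0)\le C|h/a_n|^d$ and $\mathbb E\mu_i^r\le C|h|^da_n^{r-d}$.
3. $\mathbb E\mu_1^d-\mathbb E\mu_0^d=h^d/(1+\epsilon)$ for some $0\le\epsilon\le C$.
4. $\mathrm{TV}(\mu_0+b_0+\vartheta Z,\ \mu_1+\vartheta Z)\le Cp^{-4}$.

*Proof.* Fix an even real Schwartz function $\Psi$ whose Fourier transform equals one on $[-1,1]$. Put $\Psi_n(x)=\Psi(x/a_n)/a_n$ and $f=(Q-\delta_0)*\Psi_n$. Then $\int f=0$ and $\int x^df=h^d$. Taylor's formula gives
$$\int|x|^r|f|\le C|h|^da_n^{r-d},\qquad r=0,2,4.$$
Let $\epsilon=\int f_+=\int f_-$. Take $\mu_0\sim(\delta_0+f_-)/(1+\epsilon)$ and $\mu_1\sim(\delta_0+f_+)/(1+\epsilon)$, and define $b_0$ by property 1. Properties 2 and 3 follow.

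The laws of $\mu_0+b_0$ and $\mu_1$ differ by $(Q-\delta_0)*(\delta_0-\Psi_n)/(1+\epsilon)$. It remains to bound the $L^1$ norm of $g=\varphi-\varphi*\Psi_n$, where $\varphi$ is the noise density.

In units of $\vartheta$, we have $\hat g(t)=e^{-t^2/2}\{1-\hat\Psi(t/(4\sqrt{\log p}))\}$. This vanishes for $|t|\le4\sqrt{\log p}$. The inequality $\|g\|_1\le C(\|\hat g\|_2+\|\hat g'\|_2)$ gives property 4. ∎

### C.2 Proof of Theorem 3

*Upper bound.* In model (2) with any noise level $\vartheta$, put $\theta=(\mu+b)_G$. Then
$$\|y_G\|^2-K\vartheta^2=\|\theta\|^2+O_{\mathbb P}(\vartheta\|\theta\|+\vartheta^2\sqrt K).$$
Hence $(\|y_G\|^2-K\vartheta^2)_+^{1/2}$ estimates $\|\mu_G\|$ with error $O_{\mathbb P}(K^{1/4}\vartheta)+\|b\|$. Theorem 2 gives the bound $\psi_K$. The pilot estimator of Section A.2 gives the bound $\sqrt{L/n}$.

*The term $L/n$.* Let $i\in G$ and $\delta=c_*L/n$. The pairs $(\mu,b)=(\delta e_i,0)$ and $(0,\delta e_i)$ produce the same law. Apply Theorem 2.

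*The term $K^{1/4}/\sqrt n$.* Put the value $c\vartheta$ on a uniform subset of $G$ of size $\min(\lfloor\sqrt K\rfloor,k_u)$. By (B.1), the $\chi^2$-divergence from $\mu=0$ is at most $\exp(e^{c^2}-1)-1$. For small $c$, Theorem 2 gives a lower bound of order $\min(K^{1/4},\sqrt{k_u})/\sqrt n$.

*The term $K^{1/4}L^{3/4}/n$.* By passing to a subset of $G$, we may assume $K\le n^2/(L\log^4p)$. We may also assume $K\ge L$ and $L^{3/2}\ge n$, since otherwise the preceding bounds suffice.

Take $j=k_u$ in Section B.1, so that $q\asymp L/n$. Put $h=c\,q/(KL)^{1/4}$ with $c$ small. Our assumptions give
$$\frac{Kh^2}{a_n^2}\le Cc^2k_u,\qquad\frac{Kh^2}{a_n^2}\to\infty,\qquad Kh^2=o(q).$$
In particular $h\le a_n$. Use Lemma C.1 with $d=2$, independently on the coordinates of $G$. The two resulting laws of $y$ are within $o(1)$ in TV.

Under both priors, $\mu$ is $k_u$-sparse with probability $1-o(1)$. The two means of $\|\mu\|^2$ are $O(Kh^2)$ and differ by order $Kh^2$. The variances are $O(Kh^2a_n^2)=o(K^2h^4)$. With probability $1-o(1)$, the two values of $\|\mu\|$ are therefore separated by order
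$$\sqrt K\,h\asymp K^{1/4}L^{3/4}/n.$$

It remains to transfer both priors to the regression model. Condition on $\mu$, and use Lemma B.1 with $\Delta=\mu$ and the coordinate frame of the complement of the original block. Under the second prior $b=0$. Under the first, $b$ has independent entries $\pm h$ on the zero set of $\mu$ in $G$. Thus $\langle b,\mu\rangle=0$ and $\|b\|^2=o(q)$, and only (B.3) needs checking.

Given $y$, the signs of $b$ are independent, with means $\tanh(hy_i/\vartheta^2)$. The posterior mean of $\langle b,b'\rangle$ is thus $m_y=h^2\sum_i\tanh^2(hy_i/\vartheta^2)$, where the sum runs over the zero set. We have
$$\mathbb Em_y\le2Kh^4/\vartheta^2=O(q^3).$$
Hence $m_y=o(q^2)$ with probability $1-o(1)$. On this event, Hoeffding's lemma bounds the left side of (B.3) by
$$2\exp\Big\{\frac{2Lm_y}{q^2}+\frac{2L^2Kh^4}{q^4}\Big\}=2\exp\{o(L)+2c^4L\}\le e^L.$$

Each law of $\mathcal K(y)$ is therefore within $o(1)$ of a mixture over $\Theta(2k_u)$ in which $\beta_G$ has the corresponding prior, up to an event of probability $o(1)$. These two mixtures are within $o(1)$ of each other, which proves the bound. ∎

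### C.3 Proof of Corollary 1

*Proof of (3).* Order $\xi$ by decreasing magnitude. Put $\delta=c_*L/n$ and $m=\lfloor cn/\log^3p\rfloor\wedge p$. If $m=0$, the two-point argument of Section C.2 suffices. Otherwise set $h_i=\delta\xi_i/H(m;\xi)$ for $i\le m$. Then
$$\|h\|=\delta,\qquad\|h\|_1/a_n\le\delta\sqrt m/a_n\le C\sqrt c\,k_u.$$

Construct two priors with independent coordinates. Where $0<|h_i|\le a_n$, use Lemma C.1 with $d=1$. For the other $i\le m$, use $(\mu_0,b_0)=(0,h_i)$ and $\mu_1=h_i$.

The bias has norm at most $\delta$. For small $c$, both priors are $k_u$-sparse with probability $1-o(1)$, and the laws of $y$ are within $o(1)$. The means of $\xi^\top\mu$ differ by order $\delta H(m;\xi)$. Its standard deviations are $O(a_nH(m;\xi))$, and $a_n=o(\delta)$. Theorem 2 gives (3).

*Proof of (4).* Compute the pilot $\hat\beta$ of Section A.2 on half of the sample. On the other half, $Y-X\hat\beta$ follows model (1) with a $3k_u$-sparse coefficient. By Theorem 3, the norm of $\beta-\hat\beta$ on $\mathrm{supp}(\xi)$ has an estimator $\hat r$ with error at most $C\psi_{\|\xi\|_0}$, with probability at least $1-\alpha/2$.

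On this event, the interval
$$\xi^\top\hat\beta\pm H(3k_u;\xi)\big(\hat r+C\psi_{\|\xi\|_0}\big)$$
covers $\xi^\top\beta$. On $\Theta(k)$, the pilot error is $O(\sqrt{k\log p/n})$ with probability $1-o(1)$. Inverting the interval gives (4). ∎

### C.4 Proof of Theorem 4

Take $u$ from (B.2), with $j=k_u$ and the coordinate frame of $G^c$. Put $\tau'=\min\{(K/D)^{1/4}q,\ c\sqrt q\}$, and let $b$ have independent uniform entries $\pm\tau'/\sqrt K$ on $G$. Compare $\mathbb P_{0,I,1}$ with the mixture given by
$$\beta=u-b,\qquad\Sigma=I+\frac{ub^\top+bu^\top}q,\qquad\sigma^2=1-q+\tau'^2.$$
The eigenvalues of $\Sigma$ lie in $[1-c,1+c]$. For small $c$, multiplying $X$ by $M^{1/4}$ makes all these parameters admissible and changes $\|\beta_G\|=\tau'$ only by a constant factor.

We have $\Sigma\beta=(1-\tau'^2/q)u$ and $\mathrm{Var}(Y_i)=1$. Thus $(Y_i,X_{i,G})$ and $X_{i,G^c}$ are each standard Gaussian, with cross-covariance $ru^\top$, where $r=(1-\tau'^2/q,\ b/q)$.

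For such a pair, the normalized Hermite coefficient with multi-indices $(\mathbf a,\mathbf b)$ equals $i!\,r^{\mathbf a}u^{\mathbf b}/\sqrt{\mathbf a!\,\mathbf b!}$ if $|\mathbf a|=|\mathbf b|=i$, and is zero otherwise [24, Lemma D.4]. Summing over multi-indices and observations, the squared norm of the likelihood ratio projected to degree at most $D$ is
$$\mathrm{LD}(D)=\sum_{i\le D/2}\binom{n+i-1}{i}\,\mathbb E\langle r,r'\rangle^i\ \mathbb E\langle u,u'\rangle^i.$$

By Khintchine's inequality, $\langle b,b'\rangle/q^2$ has $L^i$ norm at most $(\tau'/q)^2\sqrt{i/K}\le1$ for $1\le i\le D$. Hence $|\mathbb E\langle r,r'\rangle^i|\le2^i$. By (B.1),
$$\mathrm{LD}(D)\le\mathbb E(1-2\langle u,u'\rangle)^{-n}\le\mathbb Ep^{4c_1J}=1+o(1).$$
By the Cauchy–Schwarz inequality, the two means of any polynomial of degree at most $D$ differ by at most $(\mathrm{LD}(D)-1)^{1/2}=o(1)$ times its null standard deviation. This rules out weak separation. ∎
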